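\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\Cov}{Cov}

\title{Cross-Polytope Hashing with Three Hadamard Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cross-polytope hashing is a standard method for near neighbor search under angular distance. A point of $\R^d$ is rotated at random and then hashed to the position and sign of its largest coordinate. A uniformly random rotation costs $d^2$ time, so implementations use $HD_3HD_2HD_1$, where $H$ is the Hadamard matrix and the $D_i$ are random diagonal sign matrices. Andoni, Indyk, Laarhoven, Razenshteyn and Schmidt (2015) observed that three such rounds behave like a true rotation as $d\to\infty$ and that two do not. They left a proof open.

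We prove both statements. For all unit vectors $x,y$ whose distance is bounded away from $2$,
\[
\Pr_{\text{three rounds}}[h(x)=h(y)]=\bigl(1\pm \Ot(d^{-1/6})\bigr)\Pr_{\text{uniform rotation}}[h(x)=h(y)].
\]
The error is multiplicative, although the two probabilities can be any inverse power of $d$. The same holds for partial cross-polytopes and for probing any number of the best buckets. As a result, three rounds attain the optimal exponent of cross-polytope hashing, as well as the data-independent time--space trade-off known for Gaussian filters.

We also show that the third round is necessary. With two rounds there are points, at any prescribed positive distance, that collide with probability exactly zero.
\end{abstract}

\section{Introduction}

Locality-sensitive hashing (LSH), due to Indyk and Motwani~\cite{IM98}, reduces near neighbor search to the design of a random partition. A random function $h$ on the unit sphere of $\R^d$ is $(r,cr,p_1,p_2)$-sensitive if points at distance at most $r$ collide with probability at least $p_1$, and points at distance at least $cr$ collide with probability at most $p_2$. Such a function solves the $(c,r)$-near neighbor problem: preprocess $n$ points so that, given a query within distance $r$ of one of them, we can return a point within distance $cr$. The query time is about $n^\rho$, where $\rho=\log(1/p_1)/\log(1/p_2)$.

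The cross-polytope hash of Terasawa and Tanaka~\cite{TT07} draws a random matrix $M\in\R^{d\times d}$ and sets
\[
h_M(x)=\operatorname*{arg\,max}_{v\in\{\pm e_1,\dots,\pm e_d\}}\inner{v,Mx}.
\]
Thus it records where $\norm{Mx}_\infty$ is attained. Its cost and its guarantees depend on the choice of $M$:
\begin{itemize}
\item For a Gaussian matrix, Andoni, Indyk, Laarhoven, Razenshteyn and Schmidt~\cite{AILRS15} showed that points at distance $\tau$ collide with probability $d^{-\tau^2/(4-\tau^2)+o(1)}$. This gives
\begin{equation}\label{eq:rho}
\rho=\frac1{c^2}\cdot\frac{4-c^2r^2}{4-r^2}+o(1),
\end{equation}
the asymptotically optimal exponent. Each hash evaluation takes $O(d^2)$ time.
\item Kennedy and Ward~\cite{KW17} obtained the optimal exponent with a different and faster hash. It reduces the dimension by a fast Johnson--Lindenstrauss transform and then applies a dense Gaussian matrix.
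\item The matrix used in the experiments of~\cite{AILRS15}, and in the FALCONN library, is
\begin{equation}\label{eq:R}
R=HD_3HD_2HD_1 .
\end{equation}
Here $H$ is the normalized Hadamard matrix and $D_1,D_2,D_3$ are independent diagonal matrices of uniform signs. We call each factor $HD_i$, as in~\cite{AC09}, a \emph{round}. The matrix $R$ is orthogonal, is described by $3d$ bits, and can be applied in $O(d\log d)$ time.
\end{itemize}
For the last choice, \cite[Section~3.1]{AILRS15} report that in experiments three rounds are ``exactly equivalent to applying a true random rotation (when $d$ tends to infinity)'' and that two rounds are not sufficient. They state that they do not know how to prove the equivalence. The same empirical observation is recalled in the recent problem collection~\cite[Section~5.3]{Simons26}.

\subsection{Our Contributions}

We settle this question. Our result also covers two variants used in~\cite{AILRS15}. A \emph{partial} cross-polytope has only the vertices $V_m=\{\pm e_1,\dots,\pm e_m\}$, for some $m\le d$. A \emph{multiprobe} query visits several vertices, in decreasing order of the score $\inner{v,My}$. For $1\le \ell\le m$, let $\Top^M_\ell(y)$ be the set of the $\ell$ vertices of $V_m$ with the highest scores, so that $\Top^M_1(y)=\{h_M(y)\}$. Ties may be broken by any rule.

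\begin{theorem}[Main Theorem; informal version of Theorem~\ref{thm:formal}]\label{thm:main}
Fix $\tau<2$. Let $R$ be as in~\eqref{eq:R}, and let $M$ be a uniformly random orthogonal matrix or a Gaussian matrix. For all unit vectors $x,y$ with $\norm{x-y}_2\le\tau$ and all $1\le\ell\le m\le d$,
\[
\Pr[h_R(x)\in\Top^R_\ell(y)]=\bigl(1\pm\Ot(d^{-1/6})\bigr)\Pr[h_M(x)\in\Top^M_\ell(y)] .
\]
In particular, the ratio of the two collision probabilities tends to $1$.
\end{theorem}

The points are arbitrary. They may be sparse, or aligned with the Hadamard basis. The theorem is asymptotic, and we do not claim that the exponent $1/6$ is the best possible.

With fewer rounds the hash is not locality-sensitive at all.

\begin{theorem}[Two rounds fail; informal version of Theorem~\ref{thm:two}]\label{thm:two-informal}
For every $0<r<2$ there are unit vectors at distance $r$ that never collide under $HD_2HD_1$.
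\end{theorem}

Multiprobe is meant to save space at the cost of query time. Laarhoven~\cite{Laa15} and Andoni, Laarhoven, Razenshteyn and Waingarten~\cite[Theorem~3.3]{ALRW17} obtained a trade-off between the two using spherical filters, and \cite{Laa15} raised the question of combining it with cross-polytope hashing. We show that three Hadamard rounds, with probing by rank, achieve that trade-off.

\begin{theorem}[Near neighbor search]\label{thm:ann}
Fix $c>1$ and $0<r<\sqrt2$ with $cr<2$. Put $\alpha_1=1-r^2/2$ and $\alpha_2=1-c^2r^2/2$. Let $\rho_q,\rho_u\ge0$ satisfy
\begin{equation}\label{eq:tradeoff}
(1-\alpha_1\alpha_2)\sqrt{\rho_q}+(\alpha_1-\alpha_2)\sqrt{\rho_u}=\sqrt{(1-\alpha_1^2)(1-\alpha_2^2)} .
\end{equation}
If $d\to\infty$ and $d=n^{o(1)}$, then cross-polytope hash tables built from independent copies of $R$ solve the $(c,r)$-near neighbor problem on the sphere with space $n^{1+\rho_u+o(1)}$, expected query time $n^{\rho_q+o(1)}$, and success probability $9/10$. At $\rho_q=\rho_u$ the exponent is~\eqref{eq:rho}.
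\end{theorem}

The exponents in Theorem~\ref{thm:ann} are known ones. The new point is that the rotation~\eqref{eq:R} attains them.

\subsubsection{Comparison to Earlier Analyses}

The closest earlier result is that of Choromanski et al.~\cite[Theorem~5.3]{CFG16}. They compare the probabilities $\Pr[h(x)=v,\,h(y)=v']$ for $R$ and for a Gaussian matrix, with an additive error bound of at least $d^{-2/5}\log^3d$. For the full cross-polytope each of the Gaussian probabilities is at most $1/(2d)$. So this bound does not exclude a collision probability of zero.

Ben-Basat et al.~\cite{BKMPV26} and Zilca and Mendelson~\cite{ZM26} showed that a single coordinate is nearly Gaussian after two rounds. The first of these papers also shows that three rounds, unlike two, decorrelate the coordinates, and applies this to quantizing blocks of fixed size. These are additive estimates for a bounded number of coordinates. A collision is a rare event that depends on all $d$ coordinates of two vectors.

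Another line of work concerns the preservation of norms after subsampling; see~\cite{Yan26} for two rounds and~\cite{SX26} for three. Such guarantees do not describe the location of the largest coordinate.

\subsubsection{Proof Techniques}

\noindent{\bf Theorem~\ref{thm:main}.}
We build on an idea from the work of Price, Song and Woodruff~\cite{PSW17} on regression with an $\ell_\infty$ guarantee. They show that a randomized Hadamard sketch behaves like a Gaussian sketch coordinate by coordinate, which norm preservation alone does not imply. Their proof uses only the random signs and the fact that certain unit vectors have all their pairwise inner products of order $\sqrt{\log/\text{dimension}}$. They call this the All Inner Product Small (AIPS) property.

We apply the same principle. Given $D_1$ and $D_2$, the image under $R$ of the plane through $x$ and $y$ is described by $2d$ linear forms in the signs of $D_3$. Repeated use of Khintchine's inequality shows that the coefficient vectors of these forms have the AIPS property and have small entries. After that we forget the first two rounds.

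In~\cite{PSW17} the AIPS property bounds the terms of a power series. Here we need the precise probability of a rare event, and we derive it in three steps.
\begin{enumerate}
\item We tilt the signs so that the scores of one vertex become large. The signs stay independent. By AIPS, all other means and all covariances move by only $\Ot(d^{-1/2})$. The rare event is now likely enough for an additive Gaussian approximation to be useful.
\item We make that approximation by Lindeberg's method. This uses a smooth version of the $\ell$th largest coordinate whose derivative bounds depend on neither $\ell$ nor $d$.
\item A vertex could also win because all its competitors are unusually small. This must be excluded with superpolynomially small error, which step 2 cannot provide. We bound the number of large coordinates from below by a second difference of squared distances to cubes, and apply Talagrand's inequality to each distance.
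\end{enumerate}
Exponential tilting is Cram\'er's classical method. Combining Lindeberg's method with a smooth maximum or a smoothed polytope is also standard~\cite{Cha05,HKM12,CCK13}, and our smooth order statistic is the Fermi level of statistical physics. The proof of the AIPS property is a high-probability form of the flattening and decorrelation calculations in~\cite{AC09,CFG16,BKMPV26}.

\medskip
\noindent{\bf Theorem~\ref{thm:two-informal}.}
A vector with two equal nonzero entries is a familiar bad input for Hadamard transforms (see, e.g.,~\cite{BKMPV26}). After two rounds its coordinates are always tied in pairs, so it always lies on a wall between buckets. We place $x$ and $y$ on opposite sides of all these walls at once.

\subsection{Notation}

The dimension $d$ is a power of two. We identify $[d]$ with $\mathbb F_2^{\log_2d}$, with addition $\oplus$ and zero element $\mathbf 0$. Put $\chi_j(p)=(-1)^{j\cdot p}$, so that $H_{jp}=\chi_j(p)/\sqrt d$ and $\chi_j\chi_{j'}=\chi_{j\oplus j'}$.

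Throughout, $L=\ln d$ and $\Ot(f)=f\cdot L^{O(1)}$. A probability is \emph{negligible} if it is $e^{-\Omega(L^2)}$. Implicit constants may depend on the parameter $\delta$ of~\eqref{eq:delta} below, but not on $x,y,k,\ell,m$. Except in Section~\ref{sec:two}, $d$ is sufficiently large.

For a smooth function $F$ of several variables, define the function
\[
|F|_r=\sum_{u_1,\dots,u_r}|\partial_{u_1}\cdots\partial_{u_r}F|,\qquad |F|_0=|F| .
\]
The product rule gives $|F_1F_2|_r\le\sum_{s}\binom rs|F_1|_s|F_2|_{r-s}$ pointwise.

We use three standard facts. In the first two, $\sigma$ is uniform on $\{-1,1\}^d$.

\begin{fact}[Khintchine--Hoeffding]\label{fact:kh}
For nonzero $f\in\R^d$ and $u\ge0$, $\Pr[\inner{f,\sigma}\ge u\norm f_2]\le e^{-u^2/2}$.
\end{fact}

\begin{fact}[Talagrand; see {\cite[Corollary~4.10]{Led01}}]\label{fact:tal}
If $F:\R^d\to\R$ is convex and $K$-Lipschitz, then $\Pr[|F(\sigma)-\Med F(\sigma)|\ge u]\le4e^{-u^2/(16K^2)}$.
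\end{fact}

\begin{fact}[Mills ratio]\label{fact:mills}
Let $\Psi(u)=\Pr[|g|\ge u]$ for $g\sim N(0,1)$. For $u\ge0$,
\[
\max\{u,1/2\}\le-\Psi'(u)/\Psi(u)\le u+1 .
\]
Hence $e^{-u^2/2-u}\le\Psi(u)\le e^{-u^2/2}$ and $\Psi(u)\ge e^{-u^2/2}/(2u+2)$.
\end{fact}

\section{Warmup: Gaussian and Uniform Rotations}\label{sec:gauss}

Fix unit vectors $x,y$, integers $1\le k,\ell\le m\le d$, and a vertex $v\in V_m$. We study the event
\begin{equation}\label{eq:event}
v\in\Top_k^M(x)\cap\Top_\ell^M(y).
\end{equation}
For $k=1$ these events are disjoint as $v$ varies, and their union is the event of Theorem~\ref{thm:main}.

Choose $U\in\R^{d\times2}$ with orthonormal columns, and unit vectors $a,b\in\R^2$, such that $x=Ua$ and $y=Ub$. We compare three random elements of $\R^{m\times2}$:
\begin{itemize}
\item $Z$, the first $m$ rows of $\sqrt d\,RU$;
\item $Z^{O}$, the first $m$ rows of $\sqrt d\,OU$, for a uniformly random orthogonal matrix $O$;
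\item $G$, with i.i.d.\ $N(0,1)$ entries, which is the law of the first $m$ rows of $MU$ for Gaussian $M$.
\end{itemize}
For $z\in\R^{m\times 2}$ with rows $z_j\in\R^2$, write $X_j=\inner{z_j,a}$ and $Y_j=\inner{z_j,b}$.

Suppose $v=e_i$. Let $A$ be the $k$th largest of the $2m-1$ numbers $0$ and $\pm X_j$ ($j\ne i$). Let $B$ be the $\ell$th largest of $0$ and $\pm Y_j$ ($j\ne i$). Both are nonnegative, and neither depends on $z_i$.

If $X_i>A$, then fewer than $k$ other vertices score at least $X_i$. If $X_i<A$, then at least $k$ vertices score more than $X_i$, where the entry $0$ accounts for $-e_i$ when $X_i<0$. So for any tie-breaking rule, the event~\eqref{eq:event} contains the first of the following events and is contained in the second:
\[
E^{>}=\{X_i>A,\ Y_i>B\},\qquad E^{\ge}=\{X_i\ge A,\ Y_i\ge B\}.
\]
For $v=-e_i$ the same holds with $z$ replaced by $-z$. Each of $Z,Z^O,G$ has a symmetric law, so it suffices to estimate the probabilities of $E^>$ and $E^\ge$. For $G$ the two are equal, and we call their value $p_G$.

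Next we choose cutoffs slightly below the typical values of $A$ and $B$. Let $\lambda(u)=m\Psi(u)$. Define $t_\ell\ge0$, and in the same way $t_k$, by
\begin{equation}\label{eq:cutoff}
\lambda(t_\ell)=\min\bigl\{m,\ (1+1/L)(\ell+L^{20})\bigr\}.
\end{equation}
The right side is at least $1$, so $t_k,t_\ell\le\sqrt{2\ln m}$.

Now assume, for a fixed $0<\delta\le 1$, that
\begin{equation}\label{eq:delta}
\norm{x+y}_2\ge2\delta .
\end{equation}
The unit vector $\nu=(a+b)/\norm{a+b}_2$ then satisfies $\inner{\nu,a}=\inner{\nu,b}\ge\delta$. Define
\[
\cK=\{w\in\R^2:\inner{w,a}\ge t_k,\ \inner{w,b}\ge t_\ell\},\qquad
\theta_*=\operatorname*{arg\,min}_{w\in\cK}\norm w_2,\qquad \Gamma=e^{-\norm{\theta_*}_2^2/2}.
\]
Since $\sqrt{2\ln m}\,\nu/\delta\in\cK$, we have
\begin{equation}\label{eq:theta}
\norm{\theta_*}_2\le\sqrt{2\ln m}/\delta\le L,\qquad\Gamma\ge d^{-1/\delta^2}.
\end{equation}
In particular, a negligible probability is at most $\Gamma/d$. All errors will be measured against $\Gamma$, and the next lemma shows that this loses only logarithmic factors.

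\begin{lemma}\label{lem:gauss}
Under~\eqref{eq:delta}:
\begin{enumerate}
\item[(a)] for $G$, the probability that $A<t_k$ or $B<t_\ell$ is negligible;
\item[(b)] $p_G\ge\Gamma/L^{O(1)}$;
\item[(c)] $\Pr[Z^O\in E^>]$ and $\Pr[Z^O\in E^\ge]$ are both $p_G\pm\Ot(d^{-1/2})\,\Gamma$.
\end{enumerate}
\end{lemma}

The lemma rests on the independence of the rows of $G$. We prove it in Appendix~\ref{app:gauss}.

\section{Three Hadamard Rounds}\label{sec:three}

Let $W=HD_2HD_1U$, with rows $w_p\in\R^2$, and let $\sigma$ be the diagonal of $D_3$. Then
\begin{equation}\label{eq:Z}
Z_j=\sum_{p}\chi_j(p)\,\sigma_p\,w_p=S_j\sigma ,
\end{equation}
where $S_j\in\R^{2\times d}$ has columns $\chi_j(p)w_p$. Note that
\[
S_jS_{j'}^\top=\sum_p\chi_{j\oplus j'}(p)\,w_pw_p^\top,\qquad S_jS_j^\top=W^\top W=I_2 .
\]
So the rows of the matrices $S_j$ are unit vectors. The following definition adapts the property of~\cite{PSW17} to them.

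\begin{definition}[Flat AIPS property]
We say that $W$ is \emph{flat AIPS} if $\norm{w_p}_2\le L/\sqrt d$ for all $p$, and $\norm{S_jS_{j'}^\top}_2\le L^2/\sqrt d$ for all $j\ne j'$.
\end{definition}

\begin{claim}\label{cla:aips}
The probability that $W$ is not flat AIPS is negligible.
\end{claim}

\begin{proof}
Let $W'=HD_1U$. Each entry of $W'$ is a sum of independent signs whose coefficient vector has norm $1/\sqrt d$. Given $W'$, the same is true of $W=HD_2W'$. By Fact~\ref{fact:kh}, all entries of both matrices are at most $L/(2\sqrt d)$ in absolute value, except with probability $8de^{-L^2/8}$.

Fix a $W'$ obeying this bound, and let $\xi$ be the diagonal of $D_2$. Let $f,g$ be columns of $W'$, possibly the same, and let $s=j\oplus j'\neq\mathbf 0$. The corresponding entry of $S_jS_{j'}^\top$ is
\[
\sum_p\chi_s(p)(HD_2f)_p(HD_2g)_p=\sum_q\xi_q\xi_{q\oplus s}f_qg_{q\oplus s}
=\sum_{\{q,q\oplus s\}}\xi_q\xi_{q\oplus s}\,(f_qg_{q\oplus s}+f_{q\oplus s}g_q).
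\]
The pairs $\{q,q\oplus s\}$ are disjoint, so the products $\xi_q\xi_{q\oplus s}$ are independent signs. The squares of their coefficients sum to at most $2\norm f_\infty^2\norm g_2^2\le L^2/(2d)$. By Fact~\ref{fact:kh}, the entry exceeds $L^2/(2\sqrt d)$ in absolute value with probability at most $2e^{-L^2/4}$. A union bound over $s$ and the four entries finishes the proof.
\end{proof}

In the next two lemmas $W$ is a fixed flat AIPS matrix, only $\sigma$ is random, and~\eqref{eq:delta} is not needed. Call $f:\R^{m\times2}\to\R$ a \emph{test at row $i$} if
\[
f(z)=\inner{z_i,u}-T(z),
\]
where $u\in\R^2$ is a unit vector, and $T$ is either a constant or an order statistic of the numbers $0$ and $\pm\inner{z_j,u}$ ($j\ne i$).

\begin{lemma}\label{lem:transfer}
Let $\theta\in\R^2$ with $\norm\theta_2\le L$. Let $\mathcal F$ be a set of at most four tests at row $i$, and let $E$ be a Borel set with
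\[
\{f>0\text{ for all }f\in\mathcal F\}\subseteq E\subseteq\{f\ge0\text{ for all }f\in\mathcal F\}.
\]
Suppose that $\inner{\theta,z_i-\theta}\ge0$ for all $z\in E$. Then
\[
\bigl|\Pr[Z\in E]-\Pr[G\in E]\bigr|\le\Ot(d^{-1/6})\,e^{-\norm\theta_2^2/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:cutoff}
For $Z$, the probability that $A<t_k$ or $B<t_\ell$ is negligible.
\end{lemma}

These lemmas are proved in Sections~\ref{sec:transfer} and~\ref{sec:cutoff}. Assuming them, we obtain the main theorem.

\begin{theorem}\label{thm:formal}
For every $0<\delta\le1$ there are $C$ and $d_0$ with the following property. Let $d\ge d_0$ be a power of two, let $1\le k,\ell\le m\le d$, and let $v\in V_m$. Let $x,y\in\R^d$ be unit vectors with $\norm{x+y}_2\ge2\delta$. Let $M$ be a uniformly random orthogonal matrix or have i.i.d.\ $N(0,1)$ entries. Then, for any tie-breaking rule,
\[
\left|\frac{\Pr[v\in\Top^R_k(x)\cap\Top^R_\ell(y)]}{\Pr[v\in\Top^M_k(x)\cap\Top^M_\ell(y)]}-1\right|\le\frac{(\ln d)^C}{d^{1/6}} .
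\]
\end{theorem}

\begin{proof}
Fix a flat AIPS $W$. Let $E_0$ be either $E^>$ or $E^\ge$, and put $E=E_0\cap\{z_i\in\cK\}$. On $E_0\setminus E$ we have $A<t_k$ or $B<t_\ell$. So $E_0\setminus E$ has negligible probability for both $Z$ and $G$, by Lemmas~\ref{lem:cutoff} and~\ref{lem:gauss}(a).

Since $\theta_*$ is the point of the convex set $\cK$ closest to the origin, $\inner{\theta_*,w-\theta_*}\ge0$ for all $w\in\cK$. Thus Lemma~\ref{lem:transfer} applies to $E$, with $\theta=\theta_*$ and the tests
\[
X_i-A,\qquad Y_i-B,\qquad X_i-t_k,\qquad Y_i-t_\ell .
\]
Average over $W$ using Claim~\ref{cla:aips}, and absorb the negligible terms using~\eqref{eq:theta}. This gives
\[
\Pr[Z\in E_0]=p_G\pm\Ot(d^{-1/6})\,\Gamma=\bigl(1\pm\Ot(d^{-1/6})\bigr)\,p_G ,
\]
where the second step is Lemma~\ref{lem:gauss}(b). The estimate holds for both choices of $E_0$, and hence for the event~\eqref{eq:event} between them. This proves the Gaussian case. The orthogonal case follows from Lemma~\ref{lem:gauss}(b) and~(c).
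\end{proof}

Theorem~\ref{thm:main} follows by taking $k=1$ and summing over $v$, since $\norm{x+y}_2^2=4-\norm{x-y}_2^2$. We derive Theorem~\ref{thm:ann} in Appendix~\ref{app:ann}.

\section{Proof of Lemma~\ref{lem:transfer}}\label{sec:transfer}

Let $\Xi=\E e^{\inner{\theta,Z_i}}$, and let $Q$ be the law on $\sigma$ with density $e^{\inner{\theta,Z_i}}/\Xi$ with respect to the uniform law. Let $\Theta\in\R^{m\times2}$ have $\theta$ in row $i$ and zeros elsewhere. We first show that, under $Q$, the array $Z$ resembles $G+\Theta$.

\begin{claim}\label{cla:tilt}
We have $\Xi=(1\pm\Ot(1/d))\,e^{\norm\theta_2^2/2}$. Moreover, let $\beta\ge1$, and let $F:\R^{m\times2}\to\R$ be smooth with $|F|_r=O(\beta^r)$ everywhere for $0\le r\le4$. Then
\[
|\E_QF(Z)-\E F(G+\Theta)|=\Ot\bigl(\beta^2/\sqrt d+\beta^4/d\bigr).
\]
\end{claim}

\begin{proof}
Put $\tau_p=\chi_i(p)\inner{\theta,w_p}$. Then $\inner{\theta,Z_i}=\sum_p\tau_p\sigma_p$, with $|\tau_p|\le L^2/\sqrt d$ and $\sum_p\tau_p^2=\norm\theta_2^2$. Therefore
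\[
\ln\Xi=\sum_p\ln\cosh\tau_p=\frac{\norm\theta_2^2}2+O\Bigl(\sum_p\tau_p^4\Bigr)=\frac{\norm\theta_2^2}2\pm\Ot(1/d).
\]
Under $Q$ the signs are independent, and $\sigma_p$ has mean $\mu_p=\tanh\tau_p=\tau_p+O(|\tau_p|^3)$. By~\eqref{eq:Z}, entrywise,
\begin{align*}
\E_QZ_j&=\sum_p\chi_j(p)\mu_pw_p=S_jS_i^\top\theta\pm\Ot(1/d),\\
\Cov_Q(Z_j,Z_{j'})&=\sum_p\chi_{j\oplus j'}(p)(1-\mu_p^2)\,w_pw_p^\top=S_jS_{j'}^\top\pm\Ot(1/d).
\end{align*}
By the flat AIPS property, the mean and covariance of $Z$ under $Q$ are therefore within $\Ot(d^{-1/2})$ of $\Theta$ and $I_{2m}$ in every entry.

Write $Z=\sum_p\sigma_pc_p$, where the fixed array $c_p\in\R^{m\times2}$ has entries at most $L/\sqrt d$ in absolute value. Replace the $\sigma_p$, one at a time, by independent variables $g_p\sim N(\mu_p,1-\mu_p^2)$. At step $p$, view $F$ as a function of the coefficient of $c_p$. Its $r$th derivative is $O((\beta L/\sqrt d)^r)$. Expand it around $\mu_p$ to third order.

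The terms of order at most two have the same expectation for $\sigma_p$ and $g_p$. The third central moments are $-2\mu_p(1-\mu_p^2)$ and $0$, and the fourth central moments are $O(1)$. So step $p$ changes the expectation by
\[
O\bigl(|\mu_p|(\beta L/\sqrt d)^3+(\beta L/\sqrt d)^4\bigr)=\Ot(\beta^4/d^2).
\]
After $d$ steps we have paid $\Ot(\beta^4/d)$, and we have a Gaussian array with the mean and covariance that $Z$ has under $Q$.

Moving its mean to $\Theta$ costs $\Ot(\beta/\sqrt d)$. The result is $G'+\Theta$, where $G'$ is centered with some covariance $\Sigma$, and we take $G'$ independent of $G$. Gaussian integration by parts gives
\[
\E F(G'+\Theta)-\E F(G+\Theta)=\frac12\int_0^1\sum_{u,u'}(\Sigma-I)_{uu'}\,\E\,\partial_u\partial_{u'}F\bigl(\sqrt s\,G'+\sqrt{1-s}\,G+\Theta\bigr)\,ds .
\]
This is $\Ot(\beta^2/\sqrt d)$ in absolute value.
\end{proof}

To apply the claim we need smooth order statistics. The following claim is proved in Appendix~\ref{app:smooth}.

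\begin{claim}\label{cla:smooth}
For $1\le\ell\le N$ and $\beta>0$ there is a smooth $T_\beta:\R^N\to\R$ that differs from the $\ell$th largest coordinate by at most $\ln(2N)/\beta$, and satisfies $|T_\beta|_r\le C_r\beta^{r-1}$ for all $r\ge1$. The constant $C_r$ depends only on $r$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Fix a smooth $\omega:\R\to[0,2]$, with bounded derivatives, such that $\omega(u)=e^{-u}$ for $u\ge0$. Put
\[
F_0(z)=\omega(\inner{\theta,z_i-\theta})\,\one_E(z).
\]
By the hypothesis on $E$, we have $F_0(z)=e^{\norm\theta_2^2-\inner{\theta,z_i}}\one_E(z)$. Changing measure in each model gives
\[
\Pr[Z\in E]=\Xi\,e^{-\norm\theta_2^2}\,\E_QF_0(Z),\qquad\Pr[G\in E]=e^{-\norm\theta_2^2/2}\,\E F_0(G+\Theta).
\]
Given the estimate for $\Xi$, it remains to show that
\begin{equation}\label{eq:goal}
|\E_QF_0(Z)-\E F_0(G+\Theta)|=\Ot(d^{-1/6}).
\end{equation}

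Let $\beta=d^{1/6}$. For $f\in\mathcal F$, obtain $\tilde f$ by replacing its order statistic, if it has one, with the function of Claim~\ref{cla:smooth}. Then $|\tilde f-f|\le2L/\beta$. Each argument of the order statistic is a linear function whose gradient has $\ell_1$ norm at most $\sqrt2$. Hence $|\beta\tilde f|_r=O(\beta^r)$ for $1\le r\le4$.

Fix a smooth nondecreasing $\kappa$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and define
\[
F_\pm(z)=\omega(\inner{\theta,z_i-\theta})\prod_{f\in\mathcal F}\kappa\bigl(\beta\tilde f(z)\pm3L\bigr).
\]
If $f\ge0$, its factor in $F_+$ is $1$. If $f\le0$, its factor in $F_-$ is $0$. Thus $F_-\le F_0\le F_+$. Since $\norm\theta_1\le2L\le\beta$, the chain and product rules give $|F_\pm|_r=O(\beta^r)$ for $r\le4$. By Claim~\ref{cla:tilt},
\[
|\E_QF_\pm(Z)-\E F_\pm(G+\Theta)|=\Ot(d^{-1/6}).
\]
Finally, $F_+=F_-$ unless $|f|\le6L/\beta$ for some $f\in\mathcal F$. At $G+\Theta$, each test is a Gaussian of variance $1$ minus an independent random variable, so this has probability $O(L/\beta)$. Hence $\E(F_+-F_-)(G+\Theta)=\Ot(d^{-1/6})$, and~\eqref{eq:goal} follows.
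\end{proof}

\section{Proof of Lemma~\ref{lem:cutoff}}\label{sec:cutoff}

\begin{proof}
We treat $B$; the argument for $A$ is identical. Write $t=t_\ell$. As $B\ge0$, we may assume $t>0$. Then
\[
\Lambda:=\lambda(t)=(1+1/L)(\ell+L^{20}).
\]
It suffices to show that at least $\ell+1$ of the numbers $|Y_1|,\dots,|Y_m|$ are at least $t$, except with negligible probability.

Apply Lemma~\ref{lem:transfer} at row $j$, with the single test $Y_j-u$ and with $\theta=ub$. By symmetry and Fact~\ref{fact:mills},
\begin{equation}\label{eq:marginal}
\Pr[|Y_j|\ge u]=\bigl(1\pm\Ot(d^{-1/6})\bigr)\Psi(u)\qquad(0<u\le L).
\end{equation}

Let $\eta=L^{-2}$ and define
\[
\psi(s)=\frac{(|s|-t)_+^2-2(|s|-t-\eta)_+^2+(|s|-t-2\eta)_+^2}{2\eta^2}.
\]
This function is $0$ for $|s|\le t$, is $1$ for $|s|\ge t+2\eta$, and is monotone in $|s|$ in between. So the count we want is at least $\Phi=\sum_{j\le m}\psi(Y_j)$. By~\eqref{eq:marginal}, Fact~\ref{fact:mills} and $t\le\sqrt{2L}$,
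\begin{equation}\label{eq:mean}
\E\Phi\ge\bigl(1-\Ot(d^{-1/6})\bigr)\lambda(t+2\eta)\ge\bigl(1-O(L^{-3/2})\bigr)\Lambda .
\end{equation}

Let $F_u$ be the Euclidean distance from $(Y_1,\dots,Y_m)$ to the cube $[-u,u]^m$. Then $F_u^2=\sum_j(|Y_j|-u)_+^2$, and so
\begin{equation}\label{eq:second}
\Phi=\frac{F_t^2-2F_{t+\eta}^2+F_{t+2\eta}^2}{2\eta^2}.
\end{equation}
The vector $(Y_j)_{j\le m}$ consists of $m$ coordinates of $\sqrt d\,H\operatorname{diag}(Wb)\,\sigma$, and $\sqrt d\,\norm{Wb}_\infty\le L$. Hence each $F_u$ is a convex $L$-Lipschitz function of $\sigma$.

By Fact~\ref{fact:tal}, $|F_u-\Med F_u|\le L^2$ except with negligible probability. Integrating the same tail bound gives $\E(F_u-\Med F_u)^2\le64L^2$, so $|(\E F_u^2)^{1/2}-\Med F_u|\le8L$. Thus, except with negligible probability,
\begin{equation}\label{eq:conc}
|F_u-(\E F_u^2)^{1/2}|\le2L^2 .
\end{equation}
For $u\ge t$ we bound $\E F_u^2$ using~\eqref{eq:marginal}, Fact~\ref{fact:kh} and $Y_j^2\le d$:
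\[
\E F_u^2\le\sum_{j\le m}\Bigl(L^2\Pr[|Y_j|\ge t]+d\,\Pr[|Y_j|>L]\Bigr)\le2L^2\Lambda+2d^2e^{-L^2/2}\le3L^2\Lambda .
\]
So~\eqref{eq:conc} implies $|F_u^2-\E F_u^2|=O(L^3\sqrt\Lambda)$. Use this for the three values of $u$ in~\eqref{eq:second}. Since $\Lambda\ge L^{20}$, we get
\[
|\Phi-\E\Phi|=O(L^7\sqrt\Lambda)=O(\Lambda/L^3).
\]
Together with~\eqref{eq:mean}, this shows that, except with negligible probability,
\[
\Phi\ge\bigl(1-O(L^{-3/2})\bigr)(1+1/L)(\ell+L^{20})\ge\ell+1.\qedhere
\]
\end{proof}

\section{Lower bound on the number of rounds}\label{sec:two}

\begin{theorem}\label{thm:two}
Let $m=d\ge2$, let $0<r<2$, and let $M$ be $HD_1$ or $HD_2HD_1$. There are unit vectors $x,y$ with $\norm{x-y}_2=r$ such that $h_M(x)\ne h_M(y)$ for every choice of the signs and every tie-breaking rule.
\end{theorem}

\begin{proof}
We first find a unit vector $w$ with the following property: for every value of $M$ and every vertex $v$, some vertex $v'\ne v$ has $\inner{v',Mw}=\inner{v,Mw}$.

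For one round take $w=e_{\mathbf 0}$, since all coordinates of $HD_1e_{\mathbf 0}$ are equal. For two rounds fix $s\ne\mathbf 0$ and take $w=(e_{\mathbf 0}+e_s)/\sqrt2$. The entry $(HD_2H)_{jp}$ depends only on $j\oplus p$; call it $f(j\oplus p)$. If $\xi$ is the diagonal of $D_1$, then
\[
(Mw)_j=\frac{\xi_{\mathbf 0}f(j)+\xi_sf(j\oplus s)}{\sqrt2},\qquad\text{and so}\qquad(Mw)_{j\oplus s}=\xi_{\mathbf 0}\xi_s\,(Mw)_j .
\]
For $v=\pm e_j$ we can therefore take $v'=\pm\xi_{\mathbf 0}\xi_se_{j\oplus s}$.

The vectors $n_{M,v}=M^\top(v-v')$ are nonzero and lie in $w^\perp$, and there are finitely many of them. So some unit vector $z\in w^\perp$ is orthogonal to none of them. Put
\[
x=\sqrt{1-r^2/4}\;w+\frac r2\,z,\qquad y=\sqrt{1-r^2/4}\;w-\frac r2\,z .
\]
If $h_M(x)=h_M(y)=v$, then $v$ scores at least as much as $v'$ for both points. That is, $\inner{n_{M,v},x}\ge0$ and $\inner{n_{M,v},y}\ge0$. But these two numbers are $\pm\frac r2\inner{n_{M,v},z}$, and one of them is negative.
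\end{proof}

Thus, with one or two rounds, the hash is not $(r,cr,p_1,p_2)$-sensitive for any $r>0$ and $p_1>0$.

\appendix
\section*{Appendix}

\section{Proof for Gaussian and uniform rotations}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
For $G$, the count $N(u)=\#\{j\le m:|Y_j|\ge u\}$ is binomial with mean $\lambda(u)$. Write $t=t_\ell$. Every statement below about $B$ and $t_\ell$ holds equally for $A$ and $t_k$.

\medskip
(a) If $t=0$ there is nothing to prove. Otherwise $B<t$ implies $N(t)\le\ell\le(1-\frac1{2L})\lambda(t)$. By the Chernoff bound this has probability at most $e^{-\lambda(t)/(8L^2)}$, and $\lambda(t)\ge L^{20}$.

\medskip
(b) Put $\Delta=50\ln L/\sqrt{\ln m+\ln L}$, and note that $\Delta\ge L^{-1/2}$. We claim that $\Pr[B>t+\Delta]\le1/4$. This event implies $N(t+\Delta)\ge\ell$. By Fact~\ref{fact:mills},
\[
\lambda(t+\Delta)\le\lambda(t)\exp\bigl(-\max\{\Delta/2,\ t\Delta+\Delta^2/2\}\bigr).
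\]

Suppose first that $\ell\ge L^{21}$. Then $\lambda(t)\le(1+1/L)^2\ell$, so $\lambda(t+\Delta)\le(1-1/L)\ell$. Chebyshev's inequality bounds the probability by $L^2/\ell$.

Suppose next that $\ell<L^{21}$, so that $\lambda(t)\le3L^{21}$. If $m\le L^{44}$, then $\Delta^2/2\ge22\ln L$. If $m>L^{44}$, then $\Psi(t)\le m^{-1/2}$. In that case Fact~\ref{fact:mills} gives $t\ge\frac12\sqrt{\ln m}$, and hence $t\Delta\ge22\ln L$. Either way $\lambda(t+\Delta)\le3/L$, and Markov's inequality proves the claim.

So with probability at least $1/2$ we have both $A\le t_k+\Delta$ and $B\le t_\ell+\Delta$. This event is independent of $G_i$. When it occurs, $E^>$ holds as soon as $G_i$ lies in the disk of radius $1/L$ around $\theta_*+(\Delta+2/L)\nu/\delta$. By~\eqref{eq:theta} and the definition of $\Delta$, every point of this disk has squared norm at most
\[
\bigl(\norm{\theta_*}_2+2\Delta/\delta\bigr)^2\le\norm{\theta_*}_2^2+O(\delta^{-2}\ln L).
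\]
The disk therefore has Gaussian measure at least $\Gamma/L^{O(1)}$.

\medskip
(c) Extend $G$ to a $d\times2$ Gaussian matrix $\bar G$. The matrix $\bar G(\bar G^\top\bar G/d)^{-1/2}$ has the law of $\sqrt d\,OU$, and this couples $Z^O$ with $G$. By Gaussian and chi-squared tail bounds and part (a), the following hold except with negligible probability:
\begin{itemize}
\item $\norm{\bar G^\top\bar G/d-I_2}_2\le L/\sqrt d$;
\item every row of $G$ has norm at most $L$;
\item $A\ge t_k$ and $B\ge t_\ell$ for $G$.
\end{itemize}
Then corresponding rows of $Z^O$ and $G$ differ by at most $\eps/2$ in norm, where $\eps=2L^2/\sqrt d$. Order statistics are $1$-Lipschitz in $\ell_\infty$, so $X_i-A$ and $Y_i-B$ each change by at most $\eps$.

Let $E_0$ be $E^>$ or $E^\ge$, and suppose in addition that exactly one of $Z^O$ and $G$ lies in $E_0$. Then for $G$ both differences are at least $-\eps$, and one of them is at most $\eps$. The lower bounds give $G_i+\eps\nu/\delta\in\cK$, so $\norm{G_i}_2\ge\norm{\theta_*}_2-\eps/\delta$. At such points the Gaussian density is $O(\Gamma)$. Also, given the other rows, $G_i$ lies in one of two fixed strips of width $2\eps$, and within the disk of radius $L$. This region has area at most $8\eps L$. So the probability is $O(\eps L\Gamma)=\Ot(d^{-1/2})\,\Gamma$.
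\end{proof}

\section{Near neighbor search}\label{app:ann}

Here $m=d$. We first compute the exponents. The upper bound must hold for all far pairs, including nearly antipodal ones.

\begin{lemma}\label{lem:exp}
Fix $0<\gamma\le1$ and $-1<\alpha<1$ with $\alpha\le\gamma$. Let $\ell=\lceil d^{1-\gamma^2}\rceil$ and $J(\alpha)=(\gamma-\alpha)^2/(1-\alpha^2)$. Uniformly over unit vectors $x,y$,
\[
\Pr[h_R(x)\in\Top^R_\ell(y)]\quad
\begin{cases}
\ \ge d^{-J(\alpha)-o(1)}&\text{if }\inner{x,y}\ge\alpha,\\
\ \le d^{-J(\alpha)+o(1)}&\text{if }\inner{x,y}\le\alpha.
\end{cases}
\]
\end{lemma}

\begin{proof}
Take $k=1$. By~\eqref{eq:cutoff} and Fact~\ref{fact:mills}, $t_k=(1+o(1))\sqrt{2L}$ and $t_\ell=(\gamma+o(1))\sqrt{2L}$.

Suppose $\inner{x,y}\ge\alpha$, so that~\eqref{eq:delta} holds with $\delta=\sqrt{(1+\alpha)/2}$. Choose coordinates in which $a=(1,0)$ and $b=(\cos\phi,\sin\phi)$, with $0\le\phi\le\arccos\alpha$. Let $\zeta=(1,\sqrt{J(\alpha)})$. As $\phi$ runs over $[0,\pi]$, the quantity $\inner{\zeta,b}$ is nondecreasing and then nonincreasing. It equals $1$ at $\phi=0$ and $\gamma$ at $\phi=\arccos\alpha$, so it is at least $\gamma$ in between. Also $\inner{\zeta,a}=1$. Hence $\sqrt{2L}\,(\zeta+o(1)\nu)\in\cK$, and $\Gamma\ge d^{-1-J(\alpha)-o(1)}$. Now apply Lemma~\ref{lem:gauss}(b) and Theorem~\ref{thm:formal}, and sum over the $2d$ vertices.

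Suppose $\inner{x,y}\le\alpha$. Put $c_1=1-\alpha\gamma\ge0$, $c_2=\gamma-\alpha\ge0$, and $P=1+\gamma^2-2\alpha\gamma$. Then
\[
c_1+\gamma c_2=P,\qquad\norm{c_1a+c_2b}_2^2\le c_1^2+c_2^2+2\alpha c_1c_2=(1-\alpha^2)P .
\]
By Claim~\ref{cla:aips} and Lemma~\ref{lem:cutoff}, outside an event of negligible probability, $Z\in E^\ge$ implies $c_1X_i+c_2Y_i\ge(P-o(1))\sqrt{2L}$. By~\eqref{eq:Z}, the left side is a sum of independent signs whose coefficient vector has norm $\norm{c_1a+c_2b}_2$. Fact~\ref{fact:kh} bounds the probability by $d^{-P/(1-\alpha^2)+o(1)}=d^{-1-J(\alpha)+o(1)}$. Again sum over the vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ann}]
The choice of parameters follows~\cite{Laa15,ALRW17}. Let $\gamma_u,\gamma_q\in[\alpha_1,1]$, with at least one of them equal to $1$, and let $\gamma$ be the smaller. Put $k=\lceil d^{1-\gamma_u^2}\rceil$ and $\ell=\lceil d^{1-\gamma_q^2}\rceil$. One of $k,\ell$ is $1$, so Lemma~\ref{lem:exp} bounds the probability that $\Top_k^R(x)$ meets $\Top_\ell^R(y)$. Direct calculation gives
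\begin{equation}\label{eq:ident}
J(\alpha)+1-\gamma_q^2=\frac{(\gamma_u-\alpha\gamma_q)^2}{1-\alpha^2},\qquad
J(\alpha)+1-\gamma_u^2=\frac{(\gamma_q-\alpha\gamma_u)^2}{1-\alpha^2}.
\end{equation}
Let $I=J(\alpha_2)+1-\gamma_q^2>0$ and $K=\lceil\ln n/(I\ln d)\rceil$. Then $d^K=n^{1/I+o(1)}$.

A table uses $K$ independent copies $R_1,\dots,R_K$ of $R$. It stores a data point $x$ in the $k^K$ buckets of $\prod_s\Top_k^{R_s}(x)$. A query $y$ inspects the $\ell^K$ buckets of $\prod_s\Top_\ell^{R_s}(y)$, and stops at the first point within distance $cr$. Only nonempty buckets are stored.

By Lemma~\ref{lem:exp}, $T=d^{K(J(\alpha_1)+o(1))}$ independent tables give success probability $9/10$. In each table a data point is met at most once. So the expected number of points met that are farther than $cr$ is at most
\[
n\,d^{-K(J(\alpha_2)-o(1))}\le\ell^Kn^{o(1)} .
\]
The rotations of one table take $n^{o(1)}$ time and space. Thus the expected query time is $T\ell^Kn^{o(1)}$, and the space is $Tk^Kn^{1+o(1)}$. By~\eqref{eq:ident}, these are at most $n^{\rho_q+o(1)}$ and $n^{1+\rho_u+o(1)}$, where
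\[
\sqrt{\rho_q}=\frac{\gamma_u-\alpha_1\gamma_q}{\gamma_u-\alpha_2\gamma_q}\sqrt{\frac{1-\alpha_2^2}{1-\alpha_1^2}},\qquad
\sqrt{\rho_u}=\frac{\gamma_q-\alpha_1\gamma_u}{\gamma_u-\alpha_2\gamma_q}\sqrt{\frac{1-\alpha_2^2}{1-\alpha_1^2}} .
\]
This pair satisfies~\eqref{eq:tradeoff}, because
\[
(1-\alpha_1\alpha_2)(\gamma_u-\alpha_1\gamma_q)+(\alpha_1-\alpha_2)(\gamma_q-\alpha_1\gamma_u)=(1-\alpha_1^2)(\gamma_u-\alpha_2\gamma_q).
\]
As $\gamma_u/\gamma_q$ goes from $\alpha_1$ to $1/\alpha_1$, the pair moves continuously from $\rho_q=0$ to $\rho_u=0$. So it attains every solution of~\eqref{eq:tradeoff}. The choice $\gamma_u=\gamma_q=1$ is ordinary LSH and gives~\eqref{eq:rho}.
\end{proof}

\section{Smoothing an order statistic}\label{app:smooth}

\begin{proof}[Proof of Claim~\ref{cla:smooth}]
It suffices to construct $T=T_1$, and then to set $T_\beta(s)=T(\beta s)/\beta$. Let $\varphi(u)=1/(1+e^{-u})$. For $s\in\R^N$ define $T(s)$ by
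\[
\sum_{j=1}^N\varphi(s_j-T)=\ell-\frac12 .
\]
As a function of $T$, the left side decreases from $N$ to $0$ with negative derivative. So $T$ is well defined and smooth.

Let $s_{(\ell)}$ be the $\ell$th largest coordinate. At $T=s_{(\ell)}+\ln(2N)$, all but at most $\ell-1$ terms are below $1/(2N)$, so the sum is less than $\ell-\frac12$. At $T=s_{(\ell)}-\ln(2N)$, at least $\ell$ terms exceed $1-1/(2N)$, so the sum is more than $\ell-\frac12$. Hence $|T-s_{(\ell)}|\le\ln(2N)$.

For the derivatives, put
\[
\varphi_j=\varphi(s_j-T),\qquad p_j=\frac{\varphi_j(1-\varphi_j)}{\sum_{j'}\varphi_{j'}(1-\varphi_{j'})},\qquad q_{ju}=(1-2\varphi_j)(\one_{j=u}-p_u).
\]
The $p_j$ are positive and sum to $1$. Since $\varphi'=\varphi(1-\varphi)$, implicit differentiation gives
\begin{equation}\label{eq:ode}
\partial_uT=p_u,\qquad\partial_u\varphi_j=\varphi_j(1-\varphi_j)(\one_{j=u}-p_u),\qquad\partial_up_j=p_j\Bigl(q_{ju}-\sum_{j'}p_{j'}q_{j'u}\Bigr).
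\end{equation}
We show by induction on $r$ that, pointwise, $|\varphi_j|_r=O_r(1)$ and $|p_j|_r=O_r(p_j)$ for every $j$. This is clear for $r=0$. Suppose it holds up to order $r$. Then for all $r'\le r$ and all $j$, the product rule and $\sum_up_u=1$ give
\[
\sum_u|\one_{j=u}-p_u|_{r'}=O_r(1),\qquad\sum_u|q_{ju}|_{r'}=O_r(1),\qquad\sum_u\sum_{j'}|p_{j'}q_{j'u}|_{r'}=O_r(1).
\]
Now use $|F|_{r+1}=\sum_u|\partial_uF|_r$ and apply the product rule to the last two formulas in~\eqref{eq:ode}. This gives both bounds at order $r+1$. Finally, $|T|_{r+1}=\sum_u|p_u|_r=O_r(1)$.
\end{proof}

\end{document}
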